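\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem*{peelingtheorem}{Peeling Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\fb}{{\mathfrak b}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Lattice onions in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Replace a convex body in $\R^d$ by the convex hull of its interior
  lattice points, and repeat. We prove that the number of peelings a
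  lattice point survives equals its lattice distance from the boundary,
  up to an additive error which depends on $d$ alone. This determines the
  shape of the onion skins, and the number of nested lattice polytopes
  that the body contains, again up to a bounded number of steps. For
  lattice polygons the error is known to be zero. We show that it grows
  at least linearly with $d$.

  In toric language, the classical process of successive adjunction never
  strays more than a bounded number of steps from the minimal model
  program. A weaker statement holds for all complex projective varieties.
\end{abstract}

\maketitle
\setcounter{section}{-1}
\section{Introduction}

\subsection{Where the question comes from}
Scott~\cite{Scott} proved that a convex lattice polygon with $i>0$
interior lattice points has at most $2i+7$ lattice points on its boundary.
Haase and Schicho~\cite{HS} sharpened this by treating the polygon as an
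onion. They pass to the convex hull of the interior lattice points again
and again, and record the length of the process in an invariant called the
\emph{level}. They also asked what the level means in algebraic geometry,
and later carried their inequality over to rational
surfaces~\cite{HS2}; see also~\cite{Schicho,Lubbes}.

Underneath lies a piece of planar good luck. Peeling is defined by a
search for lattice points, yet its effect on a lattice polygon is simply
to push every supporting line of rational slope inwards by one lattice
step. In dimension three this is false: a peeling may remove more. The
next peeling then starts from a smaller polytope with new facets, and may
remove too much again. Do these losses add up?

We show that they do not. However large the body is, and however long we
peel, the total loss is bounded by a constant that depends only on the
dimension.

\subsection{Depth and distance}
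Let $M$ be a lattice of rank $d$ in $M_\R\cong\R^d$, and let
$N\subset N_\R$ be the dual lattice. A \emph{convex body} $B\subset M_\R$
is a compact convex set with nonempty interior. Its \emph{skins} are
\[
  B^{(0)}=B,\qquad B^{(k+1)}=\conv\bigl(M\cap\inter B^{(k)}\bigr).
\]
Interiors are taken in $M_\R$, so a skin of lower dimension is the last
nonempty one. Put
\[
  \depth_B(m)=\max\{k : m\in B^{(k)}\},\qquad
  n(B)=\max\{k : B^{(k)}\ne\emptyset\},
\]
where $m\in B\cap M$. Thus $n(B)$ is the length of the longest chain of
lattice polytopes in $\inter B$ in which each member lies in the interior
of the previous one.

Pushing in hyperplanes is much easier to understand. With
$h_B(v)=\max_{x\in B}\langle v,x\rangle$, the \emph{lattice distance} from
$x\in B$ to the boundary is
\[
  \dist_B(x)=\inf_{v\in N\setminus\{0\}}\bigl(h_B(v)-\langle v,x\rangle\bigr).
\]
This is a nonnegative concave function on $B$. We write
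\[
  B_t=\{x\in B:\dist_B(x)\ge t\},\qquad \ell(B)=\max_{x\in B}\dist_B(x),
\]
and call $\ell(B)$ the \emph{level}. It is invariant under all real
translations, and $\ell(rB)=r\ell(B)$ for $r>0$. Our aim is to compare
$\depth$ with $\dist$, $B^{(k)}$ with $B_k$, and $n$ with $\ell$.

\subsection{Earlier work}
For a lattice polygon $P$ one has $P^{(k)}=P_k$ for all $k$, and $\ell(P)$
is the level of Haase and Schicho. This belongs to the technique of moving
out edges~\cite{Koelman,HS,Castryck}. It is stated in this form by
Mikhalkin and Shkolnikov~\cite{MS}, who call the boundary of $B_t$ a
tropical wave front.

In any dimension, $P_1$ is the Fine interior of the lattice polytope
$P$~\cite{Fine,Reid}, which governs canonical models of toric
hypersurfaces~\cite{Batyrev}. Garz\'on Mora and Haase~\cite{GH}, building
on~\cite{DHNP}, developed an adjunction theory for the polytopes $P_t$;
their Fine $\Q$-codegree is $1/\ell(P)$. The difference between $P_1$ and
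$P^{(1)}$ in dimension three is well documented~\cite{BKS,Bohnert}. We
know of no earlier result for $d\ge3$ that identifies even the limit of
$n(rP)/r$.

Our process should not be confused with grid peeling, which removes only
the vertices at each step and follows quite different
laws~\cite{EHN,Yan}.

\subsection{The algebraic side}
A lattice polytope $P$ defines a linear system $|L|$ on a smooth toric
variety $X$. The lattice points of $P_k$ give a basis of
$H^0(X,L+kK_X)$, and the polytopes $P_t$ trace out the minimal model
program with scaling of $L$. The skins describe an older procedure, that
of Castelnuovo and Enriques: add the canonical class, resolve the base
locus, discard the fixed part, and start again. So the question is how
much the old procedure loses against the new one. We return to this in
Section~\ref{sec:varieties}. Until then no algebraic geometry is needed.

\section{Examples}\label{sec:examples}
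One comparison is immediate. A nonzero $v\in N$ has an integral maximum on
a lattice polytope, and this maximum drops by at least one when we peel.
Therefore
\begin{equation}\label{eq:easy}
  P^{(k)}\subseteq P_k \quad\text{and}\quad B^{(k+1)}\subseteq B_k
\end{equation}
for lattice polytopes $P$ and for convex bodies $B$. Let us see how a
lattice point can be peeled off too early.

Take an integer $q\ge1$ and a vector $a\in\Z^d$, and let
\[
  M=\{x\in\Z^d:\langle a,x\rangle\equiv0 \bmod q\},\qquad
  N=\Z^d+\Z\,a/q.
\]
Suppose that, for some integer $j\ge1$,
\begin{itemize}
\item[($i$)] every nonzero $v\in N$ with nonnegative coordinates has
  $\sum v_\nu\ge1$, and
\item[($ii$)] every $x\in M$ with all coordinates $\ge-j$ has
  $\sum x_\nu\ge0$.
\end{itemize}
Choose $k\ge j$ with $m=(k,\dots,k)\in M$. Let
$P=\conv(0,Re_1,\dots,Re_d)$, where $R\ge k(d+q)$ is a multiple of $q$.
This is a lattice simplex, and we claim that
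\begin{equation}\label{eq:early}
  \dist_P(m)=k,\qquad \depth_P(m)\le k-j.
\end{equation}
Consider $\langle v,m\rangle-\min_Pv$ for $v\in N\setminus\{0\}$. If $v$
is nonnegative, this is at least $k$ by ($i$), with equality for $v=e_1$.
Otherwise the smallest coordinate of $v$ is at most $-1/q$, and we get at
least $(R-kd)/q\ge k$. This proves the first claim. By~\eqref{eq:easy},
all points of $P^{(k-j)}$ have coordinates $\ge k-j$. By ($ii$), no vertex
of $P^{(k-j)}$ has a smaller coordinate sum than $m$. So $m$ is not in the
interior of $P^{(k-j)}$, which proves the second claim.

For $d=3$, take $q=9$ and $a=(1,4,7)$. This is the canonical singularity
of index three in the list of Ishida and Iwashita~\cite{II}. The residues
of the nonzero multiples of $a$ add up to $9$, $12$, $15$ or $18$, which
gives ($i$). Coordinate sums on $M$ are divisible by $3$, and
$(-1,-1,-1)\notin M$, which gives ($ii$) for $j=1$. So the point $(3,3,3)$
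has distance $3$ and depth at most $2$.

In high dimension it gets worse.

\begin{proposition}\label{prop:lower}
  For all large $d$ there is a $d$-dimensional lattice simplex $P$ with a
  lattice point $m$ such that $\dist_P(m)-\depth_P(m)\ge d/8-2$.
\end{proposition}
\begin{proof}
  Let $q$ be a prime between $d!/20$ and $d!/10$, let
  $j=\lfloor d/8\rfloor-1$, and choose $a$ uniformly at random modulo $q$.
  If ($i$) fails, then the residues of one of $a,2a,\dots,(q-1)a$ add up
  to less than $q$. For large $d$ this has probability at most
  \[
    q\binom{q-1+d}{d}q^{-d}\le\frac{q}{d!}\Bigl(1+\frac dq\Bigr)^d\le\frac15 .
  \]
  At most $\binom{dj+d}{d}\le(ed/8)^d$ integer vectors have all
  coordinates $\ge-j$ and a negative sum. This number is $o(d!)$, because
  $e^2<8$. Each of these vectors is nonzero modulo $q$, so it lies in $M$
  with probability $1/q$. Hence some $a$ satisfies both conditions, and
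  we apply~\eqref{eq:early} with $k=q$.
\end{proof}

\section{The losses do not add up}\label{sec:main}

\begin{peelingtheorem}
  For every $d$ there is a constant $C_d=d^{O(d)}$ such that the following
  holds for every convex body $B$ of dimension $d$ and level $\ell$.
  \begin{itemize}
  \item[(a)] Every lattice point $m\in B$ satisfies
    \[ \dist_B(m)-C_d\ \le\ \depth_B(m)\ \le\ \dist_B(m)+1 . \]
  \item[(b)] For every integer $k$ with $0\le k\le\ell-C_d$, the skin
    $B^{(k+1)}$ lies in $B_k$ and contains a translate of
    $\bigl(1-\frac{C_d}{\ell-k}\bigr)B_k$.
  \item[(c)] $\ell-C_d\le n(B)\le\ell+1$.
  \end{itemize}
\end{peelingtheorem}

The only substantial outside result in the proof is Khinchine's flatness
theorem. The \emph{lattice width} of a convex body is the minimum of
$\max z-\min z$ over all nonzero integral linear functions $z$.

\begin{theorem}[Flatness; see Kannan and Lov\'asz~\cite{KL}]
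  There is a positive integer $\omega=O(d^2)$ such that every convex body
  of dimension between $1$ and $d$ without interior lattice points has
  lattice width at most $\omega$.
\end{theorem}

Better values of $\omega$ are available, see~\cite{Flat}, but any
polynomial bound will do. We fix $\omega$ and define
\[
  c_0=0,\qquad c_\rho=17\omega^3(49\omega^3+c_{\rho-1}),\qquad
  C_d=c_d+2+(d+1)\omega .
\]
By induction, $c_d+49\omega^3\le49\omega^3(18\omega^3)^d$.

\subsection{A game}
Place a token on $m$. In each round an opponent names a direction
$u\in N_\R\setminus\{0\}$, and we must move the token to a lattice point
of $B$ where $u$ is strictly larger. The depth of $m$ is the number of
rounds we can be sure to survive. If the opponent names the same lattice
direction all the time, he can stop us after about $\dist_B(m)$ rounds. We
have to show that changing directions gains him only a bounded number of
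rounds.

Games of this kind are familiar from curvature flows and from the peeling
of random point sets~\cite{KS,CS}. As in Blackwell's approachability
theorem~\cite{Blackwell}, we answer the opponent with the help of a
potential. But a smooth potential makes a small error in every round, and
we can afford none. So ours will be piecewise linear, with creases along
carefully chosen lattice hyperplanes. It is built on the polar side, by
flatness and induction on hyperplane sections. Related uses of flatness
occur in the study of toric singularities, for instance in~\cite{Ambro}.

In this subsection and the next two, $M$ and $N$ are dual lattices of any
rank $\rho\le d$. A \emph{one-point polytope} is a $\rho$-dimensional
polytope $D\subset N_\R$, with arbitrary real vertices, whose only
interior lattice point is $0$. We regard elements of $M$ as linear
functions on $D$. By a \emph{concave function} on $D$ we always mean a
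minimum of finitely many affine functions. Call $z\in M$ \emph{cheap} for
a concave function $f$ if
\[
  \max_D\,(f+z)\ \le\ \max_Df+1 .
\]

\begin{proposition}\label{prop:key}
  Every one-point polytope $D$ of dimension $\rho\le d$ carries a concave
  function $\psi\colon D\to[0,c_\rho]$ with the following property. For
  every concave function $g$ on $D$ and every $u\in N_\R\setminus\{0\}$,
  there is a $z\in M$ with $z(u)>0$ which is cheap for $\psi+g$.
\end{proposition}

What matters is that the bound on $\psi$ does not depend on $D$. One-point
polytopes can be arbitrarily large, and the origin can be arbitrarily
close to their boundary.

\subsection{Covering by strips}
Call $z\in M$ \emph{safe at} $p\in D$ if both of the following hold:
\begin{itemize}
\item $z(p)<1$, or $z\le1$ on all of $D$;
\item $z(p)>-1$, or $z\ge-1$ on all of $D$.
\end{itemize}
We need a short list of functions, one of which is safe at any given
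point. We do not try to bound these functions on all of $D$. It is enough
that each has an affine majorant which is small where the function is
used.

\begin{lemma}\label{lem:strips}
  Let $D$ be a one-point polytope of dimension $1\le\rho\le d$. There are
  at most $17\omega^3$ pairs $(z_j,\lambda_j)$, where $z_j\in M$ is
  primitive and $\lambda_j$ is an affine function with $|z_j|\le\lambda_j$
  on $D$, such that for every $p\in D$ there is a $j$ for which $z_j$ is
  safe at $p$ and $\lambda_j(p)\le24\omega^3$.
\end{lemma}
\begin{proof}
  If $v\in N$ is primitive, then $\frac12(D-v)$ has no interior lattice
  points. By flatness, and because $0\in D$, there is a primitive $s\in M$
  with $|s|\le2\omega$ on $D$. Our first pair is $(s,2\omega)$.

  If $s$ is not safe at $p$, then, possibly after replacing $s$ by $-s$,
  we have
  \[
    \mu:=\max_Ds>1\qquad\text{and}\qquad p\in E:=D\cap\{s\ge1\}.
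  \]
  There are at most two such caps $E$, so it suffices to take care of one
  of them with $8\omega^3$ pairs.

  The lattice hyperplane $\{s=1\}$ meets the interior of $D$. Hence the
  slice $S=D\cap\{s=1\}$ has dimension $\rho-1$ and no lattice points in
  its relative interior. This forces $\rho\ge2$. Flatness, applied to $S$,
  gives an $s'\in M$ which is linearly independent of $s$ and varies by at
  most $\omega$ on $S$. After adding an integer multiple of $s$ we have
  $0\le s'\le\omega+1$ on $S$. If $p\in E$, then $p/s(p)\in S$, so
  \[
    \theta(p):=s'(p)/s(p)\in[0,\omega+1].
  \]
  Consider the nonzero functions
  \[
    z=qs'-as,\qquad q,a\in\Z,\quad 1\le q\le2\omega,\quad 0\le a\le q(\omega+1).
  \]
  There are $\omega(2\omega+1)(\omega+1)+2\omega\le8\omega^3$ of them. For
  $p\in E$ we have $z(p)=s(p)\,(q\theta(p)-a)$, and therefore
  $|z|\le8\omega^3$ on $E$. By Dirichlet's approximation theorem, for each
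  $p\in E$ one of our pairs $(q,a)$ has $|q\theta(p)-a|<1/(2\omega)$. Then
  $|z(p)|<1$, so $z$ is safe at $p$. Both estimates survive when we divide
  $z$ by a positive integer to make it primitive.

  It remains to find the majorant. Put
  \[
    \gamma=\frac{\mu-s}{\mu-1},\qquad \lambda=8\omega^3(1+2\gamma).
  \]
  On $E$ we have $0\le\gamma\le1$, so $|z|\le\lambda\le24\omega^3$ there.
  Let $p\in D\setminus E$, so that $\gamma(p)>1$. Choose $p^*\in D$ with
  $s(p^*)=\mu$, and let $p'$ be the point where the segment $[p^*,p]$
  meets $S$. Then $p=\gamma(p)\,p'-(\gamma(p)-1)\,p^*$ with $p',p^*\in E$.
  Hence $|z(p)|\le8\omega^3(2\gamma(p)-1)\le\lambda(p)$.
\end{proof}

\subsection{Making creases}
Write $x^+=\max(x,0)$. For $z\in M$ let
\[
  \kappa_z=(z-1)^++(-z-1)^++z^+ .
\]
This function is convex, $0\le\kappa_z\le2|z|$, and it has creases along
$z=1$, $z=-1$ and $z=0$. The first two will make $z$ and $-z$ cheap. The
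third will pay for rounding a real number to an integer.

\begin{proof}[Proof of Proposition~\ref{prop:key}]
  We use induction on $\rho$. For $\rho=0$ take $\psi=0$.

  \smallskip\noindent\emph{The function.}
  Let $\rho\ge1$, and take the pairs $(z_j,\lambda_j)$ from
  Lemma~\ref{lem:strips}. The functions
  \[
    \varphi_j=\min\bigl(2\lambda_j-\kappa_{z_j},\ 49\omega^3\bigr)
  \]
  are concave, with values in $[0,49\omega^3]$.

  The section $D_j=D\cap\{z_j=0\}$ is a one-point polytope for the lattice
  $N\cap\{z_j=0\}$, whose dual is $M/\Z z_j$. Induction gives a function
  $\psi_j\colon D_j\to[0,c_{\rho-1}]$. Let
  $\hat\psi_j\colon D\to[0,c_{\rho-1}]$ be the concave function whose graph
  is the upper boundary of the convex hull of $D\times\{0\}$ and the graph
  of $\psi_j$. It agrees with $\psi_j$ on $D_j$. Indeed, suppose that
  $p=\alpha p'+(1-\alpha)p''$ with $p,p'\in D_j$, $p''\in D$ and
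  $0\le\alpha<1$. Then $p''\in D_j$, and so
  $\alpha\psi_j(p')\le\psi_j(p)$. We set
  \[
    \psi=\sum_j(\varphi_j+\hat\psi_j).
  \]
  This is concave, with values in $[0,c_\rho]$.

  \smallskip\noindent\emph{Removing a cutoff.}
  Let $g$ and $u$ be given. Let $f=\psi+g$ attain its maximum $F$ at $p$.
  A local maximum of a concave function is global, so
  \begin{equation}\label{eq:local}
    \text{every concave function which agrees with $f$ near $p$ is
    $\le F$ on $D$.}
  \end{equation}
  Choose $j$ such that $z=z_j$ is safe at $p$ and
  $\lambda_j(p)\le24\omega^3$. Put
  \[
    f_0=f-\varphi_j+2\lambda_j .
  \]
  This is a sum of concave functions, one of which is $\hat\psi_j$. We
  have $f\le f_0-\kappa_z$ on $D$, with equality near $p$, because
  $2\lambda_j(p)<49\omega^3$. By~\eqref{eq:local},
  \begin{equation}\label{eq:majorant}
    f\ \le\ f_0-\kappa_z\ \le\ F\qquad\text{on $D$.}
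  \end{equation}

  \smallskip\noindent\emph{First case: $z(u)\ne0$.}
  It suffices to show that $z$ and $-z$ are both cheap for $f$. If $z\le1$
  on $D$, then $z$ is clearly cheap. Otherwise $z(p)<1$. The function
  $f_0-\kappa_z+(z-1)^+$ is still concave, and it agrees with $f$ near
  $p$. So~\eqref{eq:local} gives
  \[
    f+z-1\ \le\ f_0-\kappa_z+(z-1)^+\ \le\ F .
  \]
  For $-z$ argue in the same way with $(-z-1)^+$.

  \smallskip\noindent\emph{Second case: $z(u)=0$.}
  Now $u$ lies in the span of $D_j$. The restriction of $f_0$ to $D_j$ is
  $\psi_j$ plus a concave function. It is at most $F$
  by~\eqref{eq:majorant}, since $\kappa_z$ vanishes on $D_j$. By the choice
  of $\psi_j$, there is a $y\in M$ with $y(u)>0$ such that the concave
  function
  \[
    G=f_0+y-F-1
  \]
  is $\le0$ on $D_j$. Let $p_+,p_-\in D$ with $z(p_+)>0>z(p_-)$; such
  points exist because $0\in\inter D$. The segment between them meets
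  $D_j$, and concavity gives
  \[
    \frac{G(p_+)}{z(p_+)}\le\frac{G(p_-)}{z(p_-)} .
  \]
  Choose a real number $\tau$ between the supremum of the left side and the
  infimum of the right side. Then $G\le\tau z$ on $D$. The lattice vector
  $y'=y-\lfloor\tau\rfloor z$ has $y'(u)=y(u)>0$, and
  by~\eqref{eq:majorant}
  \[
    f+y'-F-1\ \le\ G-\lfloor\tau\rfloor z-\kappa_z\ \le\
    (\tau-\lfloor\tau\rfloor)\,z-z^+\ \le\ 0 .
  \]
  So $y'$ is cheap for $f$.
\end{proof}

\subsection{Peeling}
\begin{proof}[Proof of the Peeling Theorem]
  The upper bounds in (a) and (c), and the inclusion
  $B^{(k+1)}\subseteq B_k$ in (b), all follow from~\eqref{eq:easy}.

  \smallskip\noindent(a) We prove the slightly better bound
  \begin{equation}\label{eq:depth}
    \depth_B(m)\ \ge\ \dist_B(m)-c_d-1 .
  \end{equation}
  Translate so that $m=0$, and put $t_0=\dist_B(0)$. Suppose first that $0$
  lies on the boundary, with outer normal $u$. By simultaneous Diophantine
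  approximation there are nonzero $v\in N$ arbitrarily close to the ray
  spanned by $u$. Since $h_B$ is Lipschitz and vanishes on this ray,
  $t_0=0$, and there is nothing to prove.

  So let $0\in\inter B$ and $0<t<t_0$. Choose a polytope $B'$ with
  $(t/t_0)B\subseteq B'\subseteq B$. Then $h_{B'}(v)\ge t$ for all nonzero
  $v\in N$, so
  \[
    D=\{p\in N_\R:h_{B'}(p)\le t\}
  \]
  is a one-point polytope. By polarity,
  $B'=\{x\in M_\R:\max_Dx\le t\}$. Take $\psi$ from
  Proposition~\ref{prop:key}, and put
  \[
    S_k=\{x\in M:\ \max_D\,(\psi+x)\le t-k\}.
  \]
  We claim that $S_k\subseteq B^{(k)}$ for all $k\ge0$. For $k=0$ this
  holds because $\psi\ge0$. Assume it for $k$, and let $x\in S_{k+1}$. For
  every $u\ne0$, the proposition with $g=x$ gives a $z\in M$ with $z(u)>0$
  and $x+z\in S_k\subseteq B^{(k)}$. So the convex set $B^{(k)}$ lies in no
  closed half-space with $x$ on its boundary. Hence $x\in\inter B^{(k)}$,
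  and $x\in B^{(k+1)}$.

  Since $\psi\le c_d$, we have $0\in S_k$ for all $k\le t-c_d$. Thus
  $\depth_B(0)>t-c_d-1$, and~\eqref{eq:depth} follows as $t\to t_0$.

  \smallskip\noindent(b) Let $Q=B_k$, and choose $x_0\in B$ with
  $\dist_B(x_0)=\ell$. Looking at $v$ and $-v$, we see that $B$ has lattice
  width at least $2\ell$. By concavity of $\dist_B$, the body $Q$ contains
  $x_0+\frac{\ell-k}{\ell}(B-x_0)$. So $Q$ has lattice width at least
  $2(\ell-k)$. Put
  \[
    \varepsilon=\frac{C_d}{\ell-k},\qquad\beta=\frac{(d+1)\omega}{\ell-k},
  \]
  so that $0<\beta<\varepsilon\le1$. For $x\in Q$ consider the body
  \[
    R=(1-\varepsilon)x+(\varepsilon-\beta)x_0+\beta Q\ \subseteq\ B .
  \]
  By concavity, $\dist_B\ge k+(\varepsilon-\beta)(\ell-k)=k+c_d+2$ on $R$.
  So~\eqref{eq:depth} shows that $R\cap M\subseteq B^{(k+1)}$.

  Let $y$ be the centroid of $R$, and let $u\ne0$. It is classical that
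  $\max_Ru-\langle u,y\rangle$ is at least $(\max_Ru-\min_Ru)/(d+1)$.
  Shrink $R$ by the factor $1/(d+1)$ towards a point where $u$ is maximal.
  The result lies in $R\cap\{u\ge\langle u,y\rangle\}$ and has lattice
  width at least $2\omega$, so it contains a lattice point. Thus no
  hyperplane strictly separates $y$ from $R\cap M$, and therefore
  $y\in B^{(k+1)}$. As $x$ runs through $Q$, the point $y$ runs through a
  translate of $(1-\varepsilon)Q$.

  \smallskip\noindent(c) If $\ell<C_d$, the lower bound is trivial.
  Otherwise apply (b) with $k=\lfloor\ell-C_d\rfloor$.
\end{proof}

In particular, large onions have a limit shape, and the skins stay within
bounded distance of it.

\begin{corollary}\label{cor:limit}
  Fix a convex body $B$ and a number $0\le t<\ell(B)$. As $r\to\infty$, the
  Hausdorff distance between $(rB)^{(\lfloor rt\rfloor+1)}$ and $rB_t$
  remains bounded.
\end{corollary}
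\begin{proof}
  Both sets lie in $Q=(rB)_{\lfloor rt\rfloor}$, and both contain a
  translate of $(1-\varepsilon)Q$ with $\varepsilon=O(1/r)$. For the first
  set this is part (b). For $rB_t=(rB)_{rt}$ it follows from the concavity
  of the distance. A homothety of ratio $1-\varepsilon$ which maps $Q$ into
  itself has its center in $Q$, so it moves the points of $Q$ by at most
  $\varepsilon\diam Q=O(1)$.
\end{proof}

\section{Onion skins of varieties}\label{sec:varieties}
Let $X$ be a smooth complex projective variety of dimension $d$, let $L$
be a divisor, and let $0\ne V\subseteq H^0(X,L)$ be a linear system with
base ideal $\fb$. Take a log resolution $Y\to X$ of $\fb$, and let $L_Y$
be the moving part of $V$ on $Y$. The \emph{adjoint system} is
\[
  V^{(1)}=H^0(Y,K_Y+L_Y)=H^0\bigl(X,\cO_X(K_X+L)\otimes\cJ(\fb)\bigr),
\]
where $\cJ$ denotes the multiplier ideal~\cite[Chapter~9]{Laz}. The
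adjoint of the zero system is zero. Iterating, we get systems
$V^{(k)}\subseteq H^0(X,L+kK_X)$. If $L$ is big and base point free, start
with $V=H^0(X,L)$ and put
\[
  n(L)=\sup\{k:V^{(k)}\ne0\},\qquad
  \ell(L)=\sup\{t\ge0:L+tK_X\text{ is big}\}.
\]

Suppose that $X$ is toric and that $L$ has the polytope $P$. A system
spanned by monomials can be resolved torically, and its adjoint is spanned
by the interior lattice points of its Newton polytope. So $V^{(k)}$ is
spanned by the lattice points of $P^{(k)}$, and $n(L)=n(P)$. Every
$v\in N$ is a nonnegative integral combination of the ray generators of
one cone of the fan, and the support function of $P$ is linear on that
cone. So the polytope of $L+tK_X$ is $P_t$, and $\ell(L)=\ell(P)$. The
Peeling Theorem and~\eqref{eq:easy} now say that
\begin{equation}\label{eq:toric}
  \ell(L)-C_d\ \le\ n(L)\ \le\ \ell(L).
\end{equation}

For arbitrary varieties we prove less, since the error is allowed to
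depend on $X$ and $L$. The argument adapts the induction in Siu's proof of
the invariance of plurigenera~\cite{Siu}.

\begin{theorem}\label{thm:ag}
  Let $L$ be big and base point free. There is an integer $r_0$ such that
  \[
    (r-r_0)\,\ell(L)\ \le\ n(rL)\ \le\ r\,\ell(L)
  \]
  for all integers $r>r_0$. If $L$ is very ample, then $r_0=d+1$ will do.
\end{theorem}
\begin{proof}
  Let $V=H^0(X,rL)$. If $V^{(k)}\ne0$, then $rL+kK_X$ is effective. This
  gives the upper bound.

  For the lower bound fix a very ample divisor $H$. We use the following
  standard consequence of Nadel vanishing and Castelnuovo--Mumford
  regularity~\cite[Theorems~9.4.8 and~1.8.5]{Laz}. If $A$ is a divisor,
  $\Delta$ is an effective $\Q$-divisor, and $A-\Delta-dH$ is ample, then
  $\cO_X(K_X+A)\otimes\cJ(\Delta)$ is globally generated.

  Since $L$ is big, we can write $r_0L\sim(d+1)H+Z$ with $Z$ effective. If
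  $L$ is very ample, take $H=L$ and $Z=0$. Let $t$ be rational with
  $0<t<(r-r_0)\ell(L)$, and choose an effective $\Q$-divisor
  $\Gamma\sim_\Q(r-r_0)L+tK_X$. Put $\Delta_k=Z+\frac kt\Gamma$. The ideals
  $\cJ_k=\cJ(\Delta_k)$ decrease with $k$, and
  \[
    rL+kK_X-\Delta_k\ \sim_\Q\ (d+1)H+\Bigl(1-\frac kt\Bigr)(r-r_0)L .
  \]
  So $\cF_k=\cO_X(rL+(k+1)K_X)\otimes\cJ_k$ is globally generated for
  $0\le k\le t$.

  We claim that the base ideal $\fb_k$ of $V^{(k)}$ contains $\cJ_k$ for
  $0\le k\le t+1$. For $k=0$ we have $\fb_0=\cO_X$. If the claim holds for
  some $k\le t$, then $\cJ(\fb_k)\supseteq\fb_k\supseteq\cJ_k$. Hence
  $V^{(k+1)}\supseteq H^0(X,\cF_k)$, and
  $\fb_{k+1}\supseteq\cJ_k\supseteq\cJ_{k+1}$. In particular
  $V^{(\lfloor t\rfloor+1)}\ne0$, so $n(rL)>t$.
\end{proof}

By~\cite{BDPP}, $\ell(L)$ is finite exactly when $X$ is uniruled. So for
$r>r_0$ these are exactly the varieties on which the peeling of $|rL|$
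comes to an end.

\section{Conclusion}
\subsection{Summary of results}
For a convex body $B$ of dimension $d$, the following pairs of numbers
differ by at most $C_d$.
\begin{itemize}
\item The number of peelings that a lattice point survives, and its
  lattice distance from the boundary.
\item The number of nested lattice polytopes in $B$, and the level
  $\ell(B)$.
\end{itemize}
No smoothness, rationality or size is assumed. For example, moving $B$ by
an arbitrary real vector can change every one of its skins, but changes
their number by at most $C_d+1$. For any big and base point free divisor,
toric or not, the level is recovered from peeling as
$\ell(L)=\lim_{r\to\infty}n(rL)/r$.

\subsection{Outlook}
We have not determined the best constant in part (a) of the Peeling
Theorem. For large $d$ it lies between $d/8-2$ and $d^{O(d)}$. The upper
bound is large because $\psi$ prepares for all the sections $D_j$ at once,
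although each round of the game uses only one of them. Is there a
polynomial bound?

It would also be good to know how far~\eqref{eq:toric} extends. Does it
hold, with a constant depending only on the dimension, for the hyperplane
sections of an arbitrarily singular rational variety? The proof of
Theorem~\ref{thm:ag} does not give this, because it pays for a very ample
divisor on a resolution. In the toric case Proposition~\ref{prop:key}
avoids that cost, and we do not know what should take its place in
general.

\begin{thebibliography}{99}
\small
\bibitem{Ambro} F.~Ambro, \emph{On toric Fano fibrations},
  arXiv:2212.13862.
\bibitem{Batyrev} V.~Batyrev, \emph{Canonical models of toric
  hypersurfaces}, Algebr. Geom. \textbf{10} (2023).
\bibitem{BKS} V.~Batyrev, A.~Kasprzyk and K.~Schaller, \emph{On the Fine
  interior of three-dimensional canonical Fano polytopes},
  arXiv:1911.12048.
\bibitem{Blackwell} D.~Blackwell, \emph{An analog of the minimax theorem
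  for vector payoffs}, Pacific J. Math. \textbf{6} (1956), 1--8.
\bibitem{Bohnert} M.~Bohnert, \emph{The Fine interior of dilations of a
  rational polytope}, arXiv:2412.11163.
\bibitem{BDPP} S.~Boucksom, J.-P.~Demailly, M.~P\u{a}un and T.~Peternell,
  \emph{The pseudo-effective cone of a compact K\"ahler manifold and
  varieties of negative Kodaira dimension}, J. Algebraic Geom.
  \textbf{22} (2013), 201--248.
\bibitem{CS} J.~Calder and C.~K.~Smart, \emph{The limit shape of convex
  hull peeling}, Duke Math. J. \textbf{169} (2020), 2079--2124.
\bibitem{Castryck} W.~Castryck, \emph{Moving out the edges of a lattice
  polygon}, Discrete Comput. Geom. \textbf{47} (2012), 496--518.
\bibitem{DHNP} S.~Di Rocco, C.~Haase, B.~Nill and A.~Paffenholz,
  \emph{Polyhedral adjunction theory}, Algebra Number Theory \textbf{7}
  (2013), 2417--2446.
\bibitem{EHN} D.~Eppstein, S.~Har-Peled and G.~Nivasch, \emph{Grid peeling
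  and the affine curve-shortening flow}, Exp. Math. \textbf{29} (2020),
  306--316.
\bibitem{Fine} J.~Fine, \emph{Resolution and completion of algebraic
  varieties}, Ph.D. thesis, University of Warwick, 1983.
\bibitem{Flat} \emph{The flatness and subspace flatness conjectures},
  preprint, arXiv:2612.28987.
\bibitem{GH} S.~Garz\'on Mora and C.~Haase, \emph{Fine polyhedral
  adjunction theory}, arXiv:2302.04074.
\bibitem{HS} C.~Haase and J.~Schicho, \emph{Lattice polygons and the
  number $2i+7$}, Amer. Math. Monthly \textbf{116} (2009), 151--165.
\bibitem{HS2} C.~Haase and J.~Schicho, \emph{An inequality for adjoint
  rational surfaces}, arXiv:1306.3389.
\bibitem{II} M.-N.~Ishida and N.~Iwashita, \emph{Canonical cyclic quotient
  singularities of dimension three}, Adv. Stud. Pure Math. \textbf{8}
  (1987), 135--151.
\bibitem{KL} R.~Kannan and L.~Lov\'asz, \emph{Covering minima and
  lattice-point-free convex bodies}, Ann. of Math. (2) \textbf{128}
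  (1988), 577--602.
\bibitem{Koelman} R.~Koelman, \emph{The number of moduli of families of
  curves on toric surfaces}, Ph.D. thesis, Nijmegen, 1991.
\bibitem{KS} R.~V.~Kohn and S.~Serfaty, \emph{A
  deterministic-control-based approach to motion by curvature}, Comm. Pure
  Appl. Math. \textbf{59} (2006), 344--407.
\bibitem{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I,
  II}, Springer, 2004.
\bibitem{Lubbes} N.~Lubbes, \emph{A degree bound for families of rational
  curves on surfaces}, arXiv:1402.2454.
\bibitem{MS} G.~Mikhalkin and M.~Shkolnikov, \emph{Wave fronts and
  caustics in the tropical plane}, arXiv:2310.17269.
\bibitem{Reid} M.~Reid, \emph{Young person's guide to canonical
  singularities}, Proc. Sympos. Pure Math. \textbf{46} (1987), 345--414.
\bibitem{Schicho} J.~Schicho, \emph{The parametric degree of a rational
  surface}, arXiv:math/0506097.
\bibitem{Scott} P.~R.~Scott, \emph{On convex lattice polygons}, Bull.
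  Austral. Math. Soc. \textbf{15} (1976), 395--399.
\bibitem{Siu} Y.-T.~Siu, \emph{Invariance of plurigenera}, Invent. Math.
  \textbf{134} (1998), 661--673.
\bibitem{Yan} S.~Yan, \emph{Sharp bounds for the layer number of integer
  grids}, arXiv:2607.24383.
\end{thebibliography}

\end{document}
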